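\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemm}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rema}[theorem]{Remark}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\widehat{H}}
\newcommand{\rk}{\mathrm{rk}_p}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rec}{rec}

\title{On Minkowski units, $p$-class ranks and $p$-rational number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p$ be an odd prime. Bouazzaoui and Lim proved that a non-abelian $p$-rational $p$-extension of $\Q$ has no local Minkowski unit. Such a field has $p$-class rank at most $1$. Without assuming $p$-rationality, we prove that a non-abelian $p$-extension of $\Q$ with a local Minkowski unit has $p$-class rank at least $2p+1$ if $p\geq5$, and at least $3$ if $p=3$. For arbitrary Galois groups and base fields, we show that a cyclic $p$-class group and the natural analogue of a Minkowski unit force the Sylow $p$-subgroups to be abelian, and that this fails for class groups of rank $2$. Finally, we determine all totally real $p$-rational Galois number fields that have a local Minkowski unit at $p$.
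\end{abstract}

\section{Introduction}

Fix an odd prime $p$. Let $L/K$ be a Galois extension of number fields with group $G$. \emph{We assume throughout that $\zeta_p\notin L$ and that no infinite place ramifies in $L/K$.} Both assumptions hold when $L$ is totally real. Put $E_L=\Z_p\otimes\OO_L^\times$, and let $s$ be the number of infinite places of $K$. By the Dirichlet--Herbrand theorem, the two sides of
\begin{equation}\label{M}\tag{M}
E_L\simeq\A_G\oplus\Z_p[G]^{s-1},\qquad \A_G:=\Z_p[G]/(s_G),\quad s_G:=\sum_{g\in G}g,
\end{equation}
afford the same rational representation. We ask when they are isomorphic. If $s=1$, then \eqref{M} says that the conjugates of one unit generate $E_L$, that is, that $L$ has a \emph{local Minkowski unit at $p$}. This is necessary for the existence of a strong Minkowski unit.

Burns \cite{Bur} gave a criterion for \eqref{M} when $s=1$ and $G$ is abelian, and made it explicit for $p$-power genus fields of class number prime to $p$. Bouazzaoui and Lim \cite[Thm.~A]{BL} found the class number relations that a local Minkowski unit imposes for a general $G$. They deduced that \emph{a non-abelian $p$-rational $p$-extension of $\Q$ has no local Minkowski unit} \cite[Thm.~B]{BL}. Since then, Burns, Lim and Maire \cite{BLM} have studied $E_L$ in cyclic $p$-extensions with cyclic class groups, and Lee and Lim \cite{LL} have given a criterion for \eqref{M} when $G$ is the direct product of a cyclic $p$-group and a group of order prime to $p$. A theorem of Kataoka and Ozaki \cite{KO} implies that every $p$-group occurs in an extension satisfying \eqref{M}, if the base field and the class group are unrestricted.

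The non-existence theorem of \cite{BL} has two hypotheses: the field is $p$-rational, and its Galois group is a $p$-group. The two parts of this paper deal with them in turn.

\begin{center}
I. Extensions of $p$-Power Degree (\S\ref{sec-class} -- \S\ref{sec-A})
\end{center}

Write $A_L$ for the $p$-class group of $L$. It is cyclic when $L$ is totally real and $p$-rational. Hence the following theorem contains \cite[Thm.~B]{BL}. It makes no assumption on ramification.

\begin{thmx}\label{thmA}
Let $F$ be a non-abelian Galois $p$-extension of $\Q$ with a local Minkowski unit at $p$. Then
\[
\rk(A_F)\geq\begin{cases}2p+1&\text{if }p\geq5,\\ 3&\text{if }p=3.\end{cases}
\]
If $\Gal(F/\Q)$ has no cyclic subgroup of index $p$, then $\rk(A_F)\geq(p^2-3)/2$.
\end{thmx}

The same bounds hold for tamely ramified non-abelian $p$-extensions satisfying \eqref{M} over any base field of class number prime to $p$. We do not know whether the bounds are attained.

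The proof starts from a local obstruction: at least two ramified primes must split in $F$ (Proposition \ref{split}). Following \cite{BL}, we then apply the class number relation to subquotients of type $(\Z/p\Z)^2$. We cannot compute the class numbers in it. Instead, we use it to show that a central commutator acts on $A_F$ far from trivially, and a determinant argument turns this into a bound for the rank.

\begin{center}
II. Arbitrary Galois Groups (\S\ref{sec-B} -- \S\ref{sec-D})
\end{center}

If the class group is cyclic, no hypothesis on the group or on the base field is needed. Let $H_L$ denote the Hilbert $p$-class field of $L$.

\begin{thmx}\label{thmB}
Suppose that $A_L$ is cyclic. If $L/K$ satisfies \eqref{M}, then the Sylow $p$-subgroups of $G$ are abelian of rank at most $2$. If $G$ is a non-cyclic $p$-group, then \eqref{M} is equivalent to the following three conditions:
\begin{enumerate}
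\item[(a)] $H_L/K$ is abelian;
\item[(b)] exactly two prime ideals of $L$ are ramified over $K$, and one of them generates $A_L$;
\item[(c)] the two corresponding inertia subgroups of $\Gal(H_L/K)$ intersect trivially.
\end{enumerate}
\end{thmx}

This gives a complete answer for totally real $p$-rational Galois number fields.

\begin{thmx}\label{thmC}
Let $F$ be a totally real $p$-rational number field that is Galois over $\Q$ with group $G$. Then $F$ has a local Minkowski unit at $p$ if and only if
\begin{enumerate}
\item[(1)] $p$ does not divide the order of $[G,G]$, and
\item[(2)] the wild inertia groups of any two distinct $p$-adic primes of $F$ intersect trivially.
\end{enumerate}
\end{thmx}

For example, such a field has no Minkowski unit if $G$ is dihedral of order $2p$, symmetric of degree at least $p$, or perfect of order divisible by $p$. Our last result shows that the hypothesis on $A_L$ in Theorem \ref{thmB} cannot be weakened to $\rk(A_L)\leq2$.

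\begin{thmx}\label{thmD}
For every odd prime $p$, there is a non-abelian Galois extension $L/K$ of degree $p^3$ that satisfies \eqref{M} and has $\rk(A_L)=2$.
\end{thmx}

\begin{center}
\textbf{Notations}
\end{center}

For a finite abelian $p$-group $X$, we write $\rk(X)$ for its rank, $X[n]$ for its $n$-torsion, and $\ell(X)=\log_p|X|$. We denote by $J_L$ and $\mathcal P_L$ the groups of fractional and of principal ideals of $L$. A prime \emph{splits} in $L/K$ if its decomposition group is a proper subgroup of $G$. For a subgroup $C$ of $G$ of order $p$, we let $T(C)$ be the set of primes of $L$ ramified over $L^C$, and we put $t(C)=|T(C)|$.

We use freely the cohomological form of class field theory \cite{AT}. We also use that, $p$ being odd, every non-cyclic $p$-group has a normal subgroup isomorphic to $(\Z/p\Z)^2$.

\section{Ambiguous classes and a class number relation}\label{sec-class}

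In this section, we translate \eqref{M} into information on the action of $G$ on $A_L$. The first lemma is well known (cf.\ \cite[\S\S2--3]{LL}).

\begin{lemm}\label{basic}
\begin{enumerate}
\item[(i)] If $L/K$ satisfies \eqref{M}, then $\HH^i(H,E_L)\simeq\HH^{i+1}(H,\Z_p)$ as $N_G(H)$-modules for every subgroup $H$. In particular, $\HH^0(H,E_L)=0$ and $H^1(H,E_L)\simeq\Hom(H,\Q_p/\Z_p)$.
\item[(ii)] If $L/K$ satisfies \eqref{M}, then so does $L/L^H$, and so does $L^H/K$ when $H$ is normal.
\item[(iii)] If $G$ is a $p$-group, then \eqref{M} holds if and only if $\HH^{-1}(G,E_L)$ is cyclic.
\end{enumerate}
\end{lemm}

\begin{proof}
Claim (i) follows from the exact sequence $0\to\Z_p\to\Z_p[G]\to\A_G\to0$.

Condition \eqref{M} holds if and only if $E_L$ is generated by $s$ elements over $\Z_p[G]$. Indeed, the kernel of a surjection $\Z_p[G]^s\to E_L$ is a saturated trivial module of rank one, so it is spanned by $s_Gv$ for a primitive vector $v\in\Z_p^s$. This gives (ii), because $L^H$ has $s\cdot(G:H)$ infinite places and $E_{L^H}=s_HE_L$. It also gives (iii) by Nakayama's lemma, because the coinvariants $(E_L)_G$ have rank $s-1$ and torsion subgroup $\HH^{-1}(G,E_L)$.
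\end{proof}

In the rest of this section, $L/K$ satisfies \eqref{M} and $A=A_L$.

\begin{lemm}\label{orderp}
Let $C=\langle\sigma\rangle$ be a subgroup of $G$ of order $p$.
\begin{enumerate}
\item[(i)] We have $\ell(A)=\ell(A_{L^C})+t(C)-1+\ell((\sigma-1)A)$.
\item[(ii)] Every class in $A^C$ contains a $C$-invariant ideal. If $t(C)\geq1$, then the $N_G(C)$-module $\HH^0(C,A)$ is a quotient of $\F_p[T(C)]$ by a submodule of dimension at most $1$.
\item[(iii)] We have $\rk(A)\geq t(C)-1+\min\{\ell((\sigma-1)A),\,p-2\}$.
\end{enumerate}
\end{lemm}

\begin{proof}
Claim (i) is Chevalley's ambiguous class number formula. Its unit index is $1$ because $\HH^0(C,E_L)=0$.

The first part of (ii) holds because $H^1(C,\mathcal P_L)$ embeds in $H^2(C,E_L)=0$. If $t(C)\geq1$, the norm $A\to A_{L^C}$ is onto, so the image of $A_{L^C}$ in $A$ is $s_CA$. Hence $\F_p[T(C)]=J_L^C/J_{L^C}$ maps onto $\HH^0(C,A)$. The kernel is the image of $\mathcal P_L^C/\mathcal P_{L^C}\simeq H^1(C,E_L)$, a group of order $p$.

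For (iii), let $Y$ be the kernel of $s_C$ on $A$. It is a module over $\Z_p[C]/(s_C)\simeq\Z_p[\zeta_p]$, so $pY=(\sigma-1)^{p-1}Y\subseteq(\sigma-1)^{p-1}A$. Therefore
\[
\rk(A)\geq\ell(Y/pY)\geq\ell(\HH^{-1}(C,A))+\ell\big((\sigma-1)A/(\sigma-1)^{p-1}A\big).
\]
The first summand equals $\ell(\HH^0(C,A))$, which is at least $t(C)-1$. The second is at least the stated minimum, since the groups $(\sigma-1)^jA$ decrease strictly until they vanish.
\end{proof}

\begin{prop}\label{relation}
Let $V\simeq(\Z/p\Z)^2$ be a subgroup of $G$, and let $Z=\langle z\rangle\subset V$ have order $p$. Let $m$ be the number of primes of $L^V$ that ramify in $L$ and whose decomposition group in $V$ is not $Z$. Then
\begin{equation}\label{eq-rel}
\ell((z-1)A)=(p-1)(m-2)+\sum_{C\neq Z}\ell\big((z-1)A_{L^C}\big),
\end{equation}
where $C$ runs over the $p$ other subgroups of $V$ of order $p$.
\end{prop}

\begin{proof}
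Put $a_H=\ell(A_{L^H})$. We first recall the argument of \cite[Thm.~A]{BL}, applied to the $V$-relation $\Theta=1+pV-\sum_{|C|=p}C$. The $p$-adic valuation of the regulator constant $\mathcal C_\Theta$ depends only on the $\Z_p[V]$-lattice, is additive, and vanishes on free modules. Since $\zeta_p\notin L$, Bartel's formula \cite[Prop.~2.15]{Bar} and the Brauer--Kuroda relation give
\[
v_p(\mathcal C_\Theta(E_L))=v_p(\mathcal C_\Theta(\Z))-2\Big(a_1+pa_V-\sum_{|C|=p}a_C\Big).
\]
We have $v_p(\mathcal C_\Theta(\Z))=1-p$, and $v_p(\mathcal C_\Theta(\A_V))=p-1$ by \cite[Prop.~4.1]{BL}. As $L/L^V$ satisfies \eqref{M}, we get
\[
a_1-a_Z=1-p+\sum_{C\neq Z}(a_C-a_V).
\]

Let $u_C$ be the number of primes ramified in $L^C/L^V$. Lemma \ref{orderp} (i), applied to $L/L^Z$ and to each $L^C/L^V$, turns this equality into
\[
\ell((z-1)A)=2-2p+\Big(\sum_{C\neq Z}u_C-t(Z)\Big)+\sum_{C\neq Z}\ell\big((z-1)A_{L^C}\big).
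\]
Consider a prime of $L^V$ with inertia group $I\neq1$ and decomposition group $D$ in $V$. Its contribution to the middle term is $p-p$ if $I=D=Z$. It is $p-1$ if $Z\subseteq I$ and $D=V$. It is $(p-1)-0$ if $Z\not\subseteq I$. So the middle term equals $(p-1)m$.
\end{proof}

\begin{rema}\label{fixed}
Suppose that $G$ is a $p$-group and that $V$ is contained in a decomposition group $D\neq G$. The number of fixed points of $V$ on $G/D$ is a positive multiple of $p$. Each of them is a prime of $L$ with decomposition group $V$ over $L^V$, and is therefore ramified over $L^V$. Thus $m\geq p$, and $\ell((z-1)A)\geq(p-1)(p-2)$ for every $z\neq1$ in $V$.
\end{rema}

\section{Splitting of the ramified primes}\label{sec-split}

In this section and the next, $L/K$ is a non-abelian $p$-extension satisfying \eqref{M}. We assume either that $K=\Q$, or that $A_K=0$ and $L/K$ is tamely ramified.

\begin{prop}\label{split}
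At least two primes of $K$ both ramify and split in $L$. One of them can be chosen to be prime to $p$ and to have an abelian decomposition group.
\end{prop}

\begin{proof}
Let $v$ be a finite prime of $K$ and $w$ a prime of $L$ above it. Write $D$, $I$ and $U_w$ for the decomposition group, the inertia group and the group of local units, and put $e_v=|I|$. By Hilbert's Theorem 90, we have $H^1(D,U_w)\simeq\Z/e_v\Z$, where the cocycle $g\mapsto g\beta/\beta$ corresponds to the valuation of $\beta\in L_w^\times$. The resulting map
\begin{equation}\label{eq-H1}
H^1(G,E_L)=\mathcal P_L^G/\mathcal P_K\longrightarrow J_L^G/J_K=\bigoplus_v\Z/e_v\Z
\end{equation}
is injective, because $A_K=0$. Call $v$ \emph{active} if the $v$-component of \eqref{eq-H1} is non-zero on $H^1(G,E_L)[p]$. This group is isomorphic to $\Hom(G,\F_p)$, which is not cyclic. So at least two primes are active, and they are ramified. The proposition now follows from two claims.

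\medskip
\noindent\emph{Claim 1. If $v\nmid p$ is active, then $D$ is abelian. In particular, $v$ splits.}

Let $\mu$ be the $p$-part of the multiplicative group of the residue field at $w$. It has the same cohomology as $U_w$. Let $\gamma\in\HH^{-1}(G,E_L)$ correspond to $1\in\HH^0(G,\Z_p)$. Then $\chi\mapsto\gamma\cup\chi$ is an isomorphism $H^2(G,\Z_p)\to H^1(G,E_L)$. Restricting $\gamma$ to $I$ and reducing modulo $w$, we obtain an element
\[
c\in\HH^{-1}(I,\mu)=\mu[e_v].
\]
It is fixed by $D$, since it is restricted from $\HH^{-1}(D,\mu)$.

The restriction $H^1(D,U_w)\to H^1(I,U_w)$ is bijective, by the description through valuations. As $v$ is active, we thus have $c\cup\chi|_I\neq0$ for some $\chi$ with $p\chi=0$. Hence $c$ is not a $p$-th power in the cyclic group $\mu[e_v]$, and so generates it. Therefore $D$ acts trivially on $\mu[e_v]$. The tame character is a $D$-equivariant isomorphism $I\simeq\mu[e_v]$. So $I$ is central in $D$, and $D/I$ is cyclic. This proves Claim 1.

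\medskip
\noindent\emph{Claim 2. If $K=\Q$ and $p$ does not split in $L$, then $p$ is not active.}

Let $\overline G$ be the Frattini quotient of $G$. For each prime $l$, let $\rec_l:\Q_l^\times/\Q_l^{\times p}\to\overline G$ be the local reciprocity map. By assumption, $\rec_p$ is onto. Its source has order $p^2$ and $G$ is not cyclic. So $\rec_p$ is bijective, and $X=\Hom(G,\F_p)$ has dimension $2$.

Let $\eta$ be a unit generating $E_L$. For $\chi\in X$, the class of $u_\chi=\prod_g(g\eta)^{\chi(g)}$ in $E_L/pE_L$ is $G$-invariant. The map $\chi\mapsto u_\chi$ is an injection of $X$ into $(E_L/pE_L)^G\simeq H^1(G,E_L)[p]$, hence an isomorphism. Since $\zeta_p\notin L$, we have $(L^\times/L^{\times p})^G=\Q^\times/\Q^{\times p}$. So $u_\chi=b_\chi\beta^p$ with $\beta\in L^\times$ and $b_\chi\in\Q^\times$, and the class of $b_\chi$ modulo $p$-th powers is linear in $\chi$. The image of $u_\chi$ in $H^1(G,E_L)$ is the class of $g\mapsto g\beta/\beta$. Consequently, $l$ is active if and only if $p\nmid v_l(b_\chi)$ for some $\chi$.

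Let $\chi\neq0$ cut out the cyclic field $k$, and let $\sigma\in\Gal(k/\Q)$ satisfy $\chi(\sigma)=1$. Write $N_{L/k}\eta=\pm\sigma\alpha/\alpha$ with $\alpha\in k^\times$. The identity $(\sigma-1)\sum_{i=0}^{p-1}i\sigma^i=p-\sum_{i=0}^{p-1}\sigma^i$ shows that $b_\chi$ equals $N_{k/\Q}(\alpha)^{-1}$ up to a $p$-th power. Hence each bilinear form
\[
\omega_l:X\times X\to\F_p,\qquad\omega_l(\chi,\psi)=\chi(\rec_l(b_\psi)),
\]
is alternating. By global reciprocity, $\sum_l\omega_l=0$.

Suppose that $\omega_l\neq0$ for some $l\neq p$. Then $\omega_l$ is non-degenerate, so the elements $\rec_l(b_\psi)$ exhaust $\overline G$. Thus $l$ does not split. Also $l$ is active, because $\Z_l^\times$ has cyclic image in $\overline G$. This contradicts Claim 1.

It follows that $\omega_p=0$. Since $\rec_p$ is injective, every $b_\psi$ is a $p$-th power in $\Q_p$. So $p$ is not active.
\end{proof}

\begin{rema}
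In a $p$-rational $p$-extension of $\Q$, at most one prime other than $p$ ramifies, and it does not split \cite[\S6.1]{BL}. Thus Proposition \ref{split} alone gives a new proof of \cite[Thm.~B]{BL}.
\end{rema}

\section{Proof of Theorem \ref{thmA}}\label{sec-A}

We keep the assumptions of \S\ref{sec-split} and prove the bounds of Theorem \ref{thmA} for $A=A_L$. Fix an element $z\in[G,G]$ of order $p$ that is central in $G$. Put $Z=\langle z\rangle$ and $\pi=z-1$.

\subsection{The case $p\geq5$}

\begin{lemm}\label{det}
We have $\rk(A)\geq\min\{\ell(\pi A),\,p(p+1)/2-1\}$. In particular, if $p\geq5$ and $\ell(\pi A)\geq(p-1)(p-2)$, then $\rk(A)\geq(p^2-1)/2$.
\end{lemm}

\begin{proof}
The group $B=\pi A$ is a module over the discrete valuation ring $\OO=\Z_p[Z]/(s_Z)$ with uniformizer $\pi$, and $G$ acts $\OO$-linearly on it. The integers $m_j=\ell(\pi^{j-1}B/\pi^jB)$ are non-increasing. Suppose that $m_j=m_{j+1}$. Then $\pi^{j-1}B/\pi^{j+1}B$ is free of rank $m_j$ over $\OO/\pi^2$. The determinant of $z$ on this module is $1+m_j\pi$. It equals $1$ because $z\in[G,G]$, so $p$ divides $m_j$.

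If $pB=0$, then $\rk(A)\geq\ell(B)$. Otherwise $m_p\geq1$. By the previous paragraph, we then have $m_j\geq\min\{m_{j+1}+1,p\}$ for $j<p$. Hence
\[
\rk(B)=m_1+\dots+m_{p-1}\geq p+(p-1)+\dots+2=p(p+1)/2-1.\qedhere
\]
\end{proof}

\begin{prop}\label{onesplit}
Let $p\geq5$, and let $w$ be a ramified prime of $L$ with decomposition group $D\neq G$. Then either $D$ is cyclic of index $p$, or $\rk(A)\geq(p^2-3)/2$.
\end{prop}

\begin{proof}
Let $I$ be the inertia group of $w$. There are three cases.

(i) \emph{$z\in D$ and $D$ is not cyclic.} Then $z$ lies in a subgroup $V\simeq(\Z/p\Z)^2$ of $D$. Remark \ref{fixed} and Lemma \ref{det} give $\rk(A)\geq(p^2-1)/2$.

(ii) \emph{$z\in D$ and $D$ is cyclic.} Then $Z\subseteq I$, so $t(Z)\geq(G:D)$. If $(G:D)>p$, Lemma \ref{orderp} (iii) gives $\rk(A)\geq p^2-1$.

(iii) \emph{$z\notin D$.} Choose $C\subseteq I$ of order $p$ and put $V=C\times Z$. We use bars for images in $\overline G=G/Z$. We have $\overline D\neq\overline G$, since $Z$ lies in the Frattini subgroup. Let $\overline w$ be the prime of $L^Z$ below $w$, and let $N$ be the centralizer of $\overline C$ in $\overline G$.

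If $N\not\subseteq\overline D$, the $N$-orbit of $\overline w$ consists of at least $p$ primes ramified in $L^Z/L^V$. Hence $m\geq p$ in Proposition \ref{relation}, and Lemma \ref{det} gives $\rk(A)\geq(p^2-1)/2$.

If $N\subseteq\overline D$, then $\overline C$ is not central, so $\overline G$ is non-abelian. The group $\overline D$ contains both $\overline C$ and the center of $\overline G$, so it is not cyclic. Case (i), applied to $L^Z/K$, gives $\rk(A_{L^Z})\geq(p^2-1)/2$. The cokernel of the norm $A\to A_{L^Z}$ has order at most $p$. Therefore $\rk(A)\geq(p^2-3)/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA} for $p\geq5$]
The last assertion follows from Propositions \ref{split} and \ref{onesplit}. Since $(p^2-3)/2\geq2p+1$, we may now assume that every ramified prime that splits has a cyclic decomposition group of index $p$. By the classification of $p$-groups with a cyclic maximal subgroup,
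\[
G=\langle\,x,y\mid x^{p^{n-1}}=y^p=1,\ yxy^{-1}=x^{1+p^{n-2}}\,\rangle
\]
for some $n\geq3$. Here $Z=[G,G]$ and $V=\langle z,y\rangle\simeq(\Z/p\Z)^2$. The $p$ subgroups $C\neq Z$ of $V$ of order $p$ are conjugate in $G$. So the terms of the sum in \eqref{eq-rel} are equal, and
\[
\ell(\pi A)\equiv2-m\pmod p.
\]
As $p\geq5$, it follows that $\min\{\ell(\pi A),p-2\}\geq2-m$.

A ramified prime of $K$ that splits has $D\cap V=Z\subseteq I$. It contributes $p$ to $t(Z)$ and nothing to $m$. A ramified prime that does not split has $I\supseteq[G,G]=Z$. It contributes $1$ to both. Proposition \ref{split} thus gives $t(Z)\geq2p+m$. By Lemma \ref{orderp} (iii),
\[
\rk(A)\geq(2p+m-1)+(2-m)=2p+1.\qedhere
\]
\end{proof}

\subsection{The case $p=3$}

\begin{proof}[Proof of Theorem \ref{thmA} for $p=3$]
Both bounds equal $3$. Suppose that $\mathrm{rk}_3(A)\leq2$. Then $z$ acts trivially on $A/3A$, because the Sylow $3$-subgroups of $\mathrm{GL}_2(\F_3)$ are abelian. By Lemma \ref{orderp} (iii), every subgroup $C$ of order $3$ satisfies
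\begin{equation}\label{eq-three}
t(C)\leq3,\quad\text{with equality only if $C$ acts trivially on $A$.}
\end{equation}

\noindent\emph{Step 1. There are $\sigma,g\in G$ with $\sigma^3=1$ and $g\sigma g^{-1}=\sigma z$.}

Let $w$ be a ramified prime with $D\neq G$, and let $C=\langle\sigma\rangle\subseteq I$ have order $3$. If $z\notin D$, then by \eqref{eq-three} the set $T(C)$ is a single free $Z$-orbit and $\HH^0(C,A)=A/3A$. Lemma \ref{orderp} (ii) then shows that $z$ acts non-trivially on $A/3A$, which is false. Hence $z\in D$ for every such $w$.

If $z\in I$, the conjugates of $w$ contribute at least $3$ to $t(Z)$. So $z\notin I$ for one of the two primes of Proposition \ref{split}. Remark \ref{fixed}, applied to $V=C\times Z$, gives
\begin{equation}\label{eq-two}
\ell(\pi A)\geq2.
\end{equation}
By \eqref{eq-three} we now have $t(Z)\leq2$, so $z\notin I$ for every such $w$.

Take $w$ prime to $3$ with $D$ abelian. Then $D$ has two generators, so $V=C\times Z$ equals $D[3]$. By Remark \ref{fixed}, $C$ acts non-trivially on $A$, and hence $t(C)\leq2$. The centralizer of $\sigma$ permutes $T(C)$, so it fixes $w$ and equals $D$. Any $g\in N_G(D)\setminus D$ therefore acts on $V$ with $g\sigma g^{-1}=\sigma z^{\pm1}$. We replace $g$ by its inverse if necessary.

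\medskip
\noindent\emph{Step 2. Such elements cannot act on $A$.}

Let $h\in G$ have order $3$ and act trivially on $A/3A$. Then $(h-1)^2A\subseteq3(h-1)A=(h-1)^3A$. So these groups vanish, and $h-1$ induces a map $A/3A\to A[3]$. For $h=z$, the inequality \eqref{eq-two} shows that $\pi:A/3A\to A[3]$ is a $G$-isomorphism of groups of order $9$. In particular $A[3]\subseteq3A$, and $A[9]\simeq(\Z/9\Z)^2$.

Suppose that $\sigma$ acts trivially on $A/3A$. Then $\sigma-1=\theta\pi$ for an endomorphism $\theta$ of $A[3]$. Conjugation by $g$ gives $g\theta g^{-1}=\theta+1$. Taking traces yields $2=0$ in $\F_3$, a contradiction.

So $\sigma$ acts non-trivially on $A/3A\simeq A[3]$, and $Y=A[3]^\sigma$ has order $3$. We claim that $A^\sigma=Y$. Otherwise $\sigma$ fixes an element of order $9$. In a suitable basis, it then acts on $A[9]$ by a matrix $\left(\begin{smallmatrix}1&b\\0&d\end{smallmatrix}\right)$ with $3\nmid b$ and $d\equiv1\pmod3$. The cube of this matrix has upper right entry $b(1+d+d^2)=3b\neq0$, although $\sigma^3=1$. This proves the claim, which applies equally to each $\sigma z^i$.

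It follows that the three operators $N_i=1+\sigma z^i+\sigma^2z^{2i}$, for $i=0,1,2$, belong to the group $\Hom(A/(3,\sigma-1)A,\,Y)$ of order $3$. They are distinct, since $N_i=N_0+i\sigma(1-\sigma)\pi$ and $(1-\sigma)\pi\neq0$. So exactly one of them is zero. This is impossible, because they are conjugate under powers of $g$.
\end{proof}

\section{Extensions with cyclic $p$-class group}\label{sec-B}

In this section, we prove Theorem \ref{thmB}. By Lemma \ref{basic} (ii), we may assume that $G=P$ is a $p$-group. We put $A=A_L$, and we write $\widetilde H=\Gal(H_L/L^H)$ for a subgroup $H$ of $P$.

\begin{prop}\label{necessary}
Suppose that $A$ is cyclic, that $P$ is not cyclic, and that \eqref{M} holds. Then \textup{(a)}, \textup{(b)} and \textup{(c)} hold, and $P$ is abelian of rank $2$.
\end{prop}

\begin{proof}
\emph{Step 1. For every subgroup $V\simeq(\Z/p\Z)^2$, exactly two primes of $L$ ramify over $L^V$.}

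By Lemma \ref{orderp} (iii), we always have $t(C)\leq2<p$. So $V$ fixes every prime ramified over $L^V$, and the integer $m$ of Proposition \ref{relation} is the number of these primes. Since $\mathrm{Aut}(A)$ is cyclic, we can choose $Z=\langle z\rangle\subset V$ acting trivially on $A$. The left side of \eqref{eq-rel} is then $0$. Each term of the sum is at most $1$, because the norm image of $A$ has index at most $p$ in $A_{L^C}$. As $2(p-1)>p$, we get $m\geq1$.

Let $D\subseteq\widetilde V$ be a decomposition group above a ramified prime. Its commutator subgroup lies in $A$ and in the inertia group, so it is trivial. Since $\widetilde V=AD$, a lift of $z$ to $D$ is central in $\widetilde V$. So $z$ acts trivially on each $A_{L^C}$, which is a quotient of $\widetilde C$. Now \eqref{eq-rel} gives $m=2$.

\medskip
\noindent\emph{Step 2. Condition \textup{(b)} holds.}

Apply Step 1 to a normal subgroup $V$. The group $P$ permutes the two primes $w_1,w_2$, and hence fixes them. They are then ramified over $L^{V'}$ for every subgroup $V'\simeq(\Z/p\Z)^2$. Every subgroup of order $p$ lies in such a $V'$. By Step 1, no other prime of $L$ ramifies over $K$.

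Suppose that neither $w_1$ nor $w_2$ generates $A$. Then $A\neq0$ and both classes lie in $pA$. Let $Z$ be as in Step 1, so that $\widetilde Z$ is abelian. The decomposition group of $w_1$ in $\widetilde Z/pA$ is a complement to $A/pA$. Hence $\widetilde Z/pA$ has exponent $p$. The transfer $\widetilde Z\to A$ is the $p$-th power map, so the image of $A_{L^Z}$ in $A$ lies in $pA$. Lemma \ref{orderp} (ii) now gives $A=A^Z\subseteq pA$, a contradiction.

\medskip
\noindent\emph{Step 3. Conditions \textup{(a)} and \textup{(c)} hold.}

Say that $w_1$ generates $A$. Let $I_i\subseteq D_i\subseteq\widetilde P$ be inertia and decomposition groups above $w_i$. Then $D_1=\widetilde P$. So $I_1$ is normal with cyclic quotient, and it commutes with $A$ because $I_1\cap A=1$.

Suppose that $I_1\cap I_2$ contains a subgroup $C_0$ of order $p$, with image $C$ in $P$. Then $\widetilde C=A\times C_0$, and the fixed field of $C_0$ is unramified over $L^C$. So $\ell(A_{L^C})\geq\ell(A)$. This contradicts Lemma \ref{orderp} (i), as $t(C)=2$. Hence (c) holds.

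Now $[D_2,D_2]\subseteq I_1\cap I_2=1$, and $I_2$ embeds in the cyclic group $\widetilde P/I_1$. So $D_2$ is abelian of rank at most $2$, and so is its quotient $P$. Finally, $[\widetilde P,\widetilde P]\subseteq I_1\cap A=1$.
\end{proof}

For the converse, we recall the Tate sequence of Ritter and Weiss \cite{RW} in the case that we need. Put $\Lambda=\Z_p[P]$. Let $S$ be a non-empty finite set of finite primes of $L$, each fixed by $P$, that contains the ramified primes. Let $E_S$ be the $p$-adic completion of the $S$-units, and let $A_S$ be the quotient of $A$ by the classes of $S$. Then there are exact sequences
\begin{equation}\label{eq-Tate}
0\to E_S\to F_1\to F_0\to\nabla\to0,\qquad0\to A_S\to\nabla\to\Z_p^{|S|-1}\oplus\Lambda^s\to0,
\end{equation}
with $F_0$ and $F_1$ free over $\Lambda$. The last module is the module of divisors of degree zero supported on $S$ and the infinite places. The module $F_1$ is free because it is cohomologically trivial and torsion-free.

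\begin{prop}\label{sufficient}
Every $p$-extension $L/K$ satisfying \textup{(a)}, \textup{(b)} and \textup{(c)}, cyclic or not, satisfies \eqref{M}.
\end{prop}

\begin{proof}
Let $S$ consist of the two ramified primes. They are fixed by $P$, and $A_S=0$. The valuations give an exact sequence $0\to E_L\to E_S\xrightarrow{f}\Z_p^2\to0$.

We first show that $\HH^0(P,E_L)=0$. This group embeds in $\HH^0(P,E_S)$. Since $P$ is a decomposition group, the map from $S$-id\`eles to id\`ele classes is onto on $\HH^{-1}(P,-)$. So $\HH^0(P,E_S)$ embeds in $\HH^0$ of the $S$-id\`eles. It is thus enough to show that every unit of $K$ is a local norm at the two ramified primes. Its two local symbols in $\Gal(H_L/K)$ lie in the inertia groups and have product $1$. By (c), both are trivial.

Hence $f$ is injective on $\HH^0(P,-)$. By \eqref{eq-Tate}, we have $\HH^0(P,E_S)\simeq\HH^{-2}(P,\Z_p)\simeq P$. So $P$ is generated by two elements $x$ and $y$. Let $R$ be the kernel of the map $\Lambda^2\to\Lambda$ given by $(a,b)\mapsto a(x-1)+b(y-1)$. The annihilator of $(y-1,1-x)\in R$ is spanned by $s_P$, also modulo $p$. This element therefore generates a saturated copy of $\A_P$, and we obtain an exact sequence
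\[
0\to\A_P\to R\xrightarrow{f_0}\Z_p^2\to0.
\]
The map $f_0$ is also injective on $\HH^0(P,-)$.

By \eqref{eq-Tate} and Schanuel's lemma, $R$ and $E_S$ agree up to free summands. Let $\alpha:R\to E_S$ be a map inducing isomorphisms on Tate cohomology. Modulo maps that factor through a free module, $\Hom_P(R,\Z_p)$ is $H^2(P,\Z_p)$, the character group of $P$. By Tate duality, the map attached to a character induces that character on $\HH^0(P,R)\simeq P$. So each of $f\alpha$ and $f_0$ corresponds to a pair of characters generating the character group.

Any two such pairs differ by an element of $\mathrm{GL}_2(\Z_p)$. After a change of basis, $f\alpha-f_0$ therefore factors through a free module. As $f$ is onto, we can modify $\alpha$ by a map factoring through that free module so that $f\alpha=f_0$. The five lemma shows that $\HH^{-1}(P,E_L)\simeq\HH^{-1}(P,\A_P)$, which is cyclic. We conclude by Lemma \ref{basic} (iii).
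\end{proof}

Propositions \ref{necessary} and \ref{sufficient} prove Theorem \ref{thmB}.

\section{Local Minkowski units in totally real $p$-rational number fields}\label{sec-C}

In this section, we prove Theorem \ref{thmC}. A totally real field $F$ is $p$-rational if its maximal pro-$p$ extension unramified outside $p$ is the cyclotomic $\Z_p$-extension $F_\infty$. We use two facts due to Gras and Movahhedi (see \cite{Mov} and \cite[\S6.1]{BL}). Subfields of $p$-rational fields are $p$-rational. A $p$-rational Galois $p$-extension of $\Q$ is ramified at no more than one prime $q\neq p$, and this prime is inert in $\Q_\infty$.

Let $F$ be as in Theorem \ref{thmC}. Since $H_F\subset F_\infty$, the group $A_F$ is cyclic. Let $U$ be the product of the groups of principal units at the $p$-adic primes of $F$. Class field theory gives an exact sequence
\begin{equation}\label{eq-U}
0\to E_F\to U\to\Gal(F_\infty/H_F)\simeq\Z_p\to0,
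\end{equation}
where $G$ acts trivially on $\Z_p$. Exactness on the left follows by comparing ranks. For an abelian $p$-subgroup $H$ of $G$, local class field theory gives
\begin{equation}\label{eq-local}
\HH^0(H,U)\simeq\bigoplus_vI_v,\qquad H^1(H,U)\simeq\bigoplus_v\Z/|I_v|\Z.
\end{equation}
Here $v$ runs over the $p$-adic primes of $F^H$, and $I_v\subseteq H$ is the inertia group.

\begin{proof}[Proof of Theorem \ref{thmC}]
\emph{Necessity.} Suppose that \eqref{M} holds. For a subgroup $C$ of order $p$, we have $\HH^0(C,E_F)=0$. So $\HH^0(C,U)$ embeds in $\Z/p\Z$ by \eqref{eq-U}. By \eqref{eq-local}, $C$ lies in the inertia group of at most one $p$-adic prime. This is (2).

Let $P$ be a Sylow $p$-subgroup. It is abelian by Theorem \ref{thmB}. We claim that at most one $p$-adic prime of $F$ ramifies over $F^P$. For cyclic $P$, this follows from (2). For non-cyclic $P$, exactly two primes ramify by Theorem \ref{thmB}. They are not both $p$-adic, because $F^P$ is $p$-rational.

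By the claim, $H^1(P,U)$ is zero or is detected by the valuation at a single prime fixed by $N_G(P)$. So $N_G(P)$ acts trivially on the outer terms of the exact sequence
\[
\HH^0(P,\Z_p)\to H^1(P,E_F)\to H^1(P,U).
\]
The middle term is $\Hom(P,\Q_p/\Z_p)$. Hence $N_G(P)$ acts on $P$ through a $p$-group. As $P$ is an abelian Sylow subgroup, the action is trivial. By Burnside's transfer theorem, $G$ has a normal $p$-complement, and (1) follows.

\medskip
\noindent\emph{Sufficiency.} Suppose that (1) and (2) hold. By (1), there is a normal subgroup $N$ of order prime to $p$ such that $G/N$ is an abelian $p$-group. Put $M=F^N$ and $\varepsilon=1-s_N/|N|$. By \eqref{eq-U},
\[
E_F\simeq E_M\oplus\varepsilon U,\qquad\A_G\simeq\A_{G/N}\oplus\varepsilon\Z_p[G].
\]
We compare the summands.

Let $W$ be the wild inertia group of a $p$-adic prime $w$, and let $P\supseteq W$ be a Sylow $p$-subgroup. Suppose that $x\in P$ is non-trivial and lies in the inertia group of $gw$. Then $x=gyg^{-1}$ with $y\in W$. Since $P$ embeds in the abelian group $G/N$, we have $x=y$. By (2), $gw=w$. Thus no $p$-adic prime other than $w$ ramifies over $F^P$.

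By \eqref{eq-local}, the groups $\HH^i(P,U)$ have order $|W|$ for $i=0,1$. The same holds for $\HH^i(P,U^N)$, because $U^N$ is the analogue of $U$ for $M$ and $p$ has ramification index $|W|$ in $M$. So $\HH^i(P,\varepsilon U)=0$ for $i=0,1$. The lattice $\varepsilon U$ is therefore cohomologically trivial, and hence projective. Projective $\Z_p[G]$-lattices are determined by their characters, so $\varepsilon U\simeq\varepsilon\Z_p[G]$.

It remains to prove \eqref{M} for $M/\Q$. If at most one prime ramifies in $M$, then $G/N$ is cyclic. The group $\HH^{-1}(G/N,E_M)\simeq H^1(G/N,E_M)$ is then cyclic, by the injectivity of \eqref{eq-H1} for $M/\Q$. So Lemma \ref{basic} (iii) applies.

Otherwise, the ramified primes are $p$ and a prime $q$ with $v_p(q-1)=1$. Then $M_\infty=\Q_\infty k$, where $k$ is the subfield of $\Q(\zeta_q)$ of degree $p$. The prime $p$ does not split in $M$, since $W\neq1$ and hence $P$ fixes $w$. The prime $q$ does not split in $M_\infty$, which contains $H_M$. This gives (a) and (b). The extension $Mk/M$ is unramified, so $k\subseteq H_M$. The inertia group at $p$ fixes $k$, whereas the inertia group at $q$ has order $p$ and does not fix $k$. This gives (c), and Proposition \ref{sufficient} applies.
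\end{proof}

\section{A non-abelian extension with $p$-class rank two}\label{sec-D}

In this last section, we prove Theorem \ref{thmD}. As in \cite{KO}, we combine Ozaki's theorem on class field towers with the Tate sequence. We also need one ramified prime, which we choose by Kummer theory in the manner of \cite{HMR}. We use Ozaki's theorem in the form proved in \cite{HMR}: \emph{every finite $p$-group is the Galois group of the maximal unramified $p$-extension of some number field in which $p$ is unramified.}

Put $q=1+p$. Consider the Heisenberg group over $\Z/p^2\Z$, with generators $\tau,b,c$ of order $p^2$, where $c$ is central and $\tau b\tau^{-1}=bc$. The automorphism $\tau\mapsto\tau^q$, $b\mapsto b^{1/q}$ has order $p$ and fixes $c$. We can therefore adjoin an element $\varphi$ with
\[
\varphi\tau\varphi^{-1}=\tau^q,\qquad\varphi b\varphi^{-1}=b^{1/q},\qquad\varphi^p=c,
\]
to obtain a group $\mathcal G$ of order $p^7$. The subgroups $W=\langle\tau,c\rangle$ and $\mathcal B=\langle b,c\rangle$ are normal and isomorphic to $(\Z/p^2\Z)^2$. The quotients $\Gamma=\mathcal G/W$ and $P=\mathcal G/\mathcal B$ are non-abelian of order $p^3$.

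\begin{lemm}\label{realize}
There are an unramified $\Gamma$-extension $M/K$ with $\zeta_p\notin M$ and a prime $\mathfrak q\nmid p$ of $K$ with the following property. If $M'$ is the maximal abelian $p$-extension of $M$ unramified outside $\mathfrak q$, then $\Gal(M'/K)\simeq\mathcal G$ and $\Gal(M'/M)=W$. Moreover, some prime above $\mathfrak q$ has inertia group $\langle\tau\rangle$ and decomposition group $\langle\tau,\varphi\rangle$.
\end{lemm}

\begin{proof}
Apply Ozaki's theorem to $\Gamma\times(\Z/p\Z)^n$. Let $M$ be the top of the tower and put $K=M^\Gamma$. Then $A_M=0$, the prime $p$ is unramified in $M$, and $[K:\Q]\geq p^n$.

The unit id\`eles of $M$ are cohomologically trivial. So the connecting map sends the fundamental class to a class $\xi\in H^3(\Gamma,E_M)$, and cup product with $\xi$ gives isomorphisms $\HH^i(\Gamma,\Z_p)\simeq\HH^{i+3}(\Gamma,E_M)$. Thus $\xi$ identifies $E_M$, up to free summands, with a third syzygy of $\Z_p$. This has two consequences. For every $\Z_p[\Gamma]$-module $Y$, each class in $H^3(\Gamma,Y)$ has the form $f_*\xi$ for some $f\in\Hom_\Gamma(E_M,Y)$. Also, $E_M$ has a free summand whose rank tends to infinity with $n$.

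Let $\mu$ be the group of $p^2$-th roots of unity, on which $\varphi\in\Gamma$ acts by the $q$-th power. It is a cohomologically trivial $\langle\varphi\rangle$-module. Hence $Q=\Ind_{\langle\varphi\rangle}^\Gamma\mu$ is cohomologically trivial. An isomorphism $\mu\simeq\langle\tau\rangle$ induces a surjection $Q\to W$. Let $Q_0$ be its kernel, so that $H^2(\Gamma,W)\simeq H^3(\Gamma,Q_0)$. Choose $f:E_M\to Q_0$ such that $f_*\xi$ corresponds to the extension $\mathcal G$. For large $n$, we can make $f$ surjective by changing it on a free summand. By Frobenius reciprocity, $f:E_M\to Q$ corresponds to a $\varphi$-invariant element $f_0\in\Hom(E_M,\mu)$.

Let $\Omega$ be the field obtained from $M(\mu)$ by adjoining the $p^2$-th roots of all units of $M$. Then $\Gal(M(\mu)/K)=\Gamma\times(\Z/p^2\Z)^\times$, and Kummer theory gives $\Gal(\Omega/M(\mu))=\Hom(E_M,\mu)$. Let $\Phi\in\Gal(\Omega/K)$ lift $(\varphi,q)$. Then $\Phi^p$ is a $\varphi$-invariant element of $\Hom(E_M,\mu)$, and changing the lift changes $\Phi^p$ by an arbitrary norm. The $\langle\varphi\rangle$-module $\Hom(E_M,\mu)$ is cohomologically trivial, since $E_M$ is a lattice. So we can arrange that $\Phi^p=f_0$.

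By Chebotarev's theorem, $\Phi$ is the Frobenius of an unramified prime of $\Omega$ not above $p$. Let $\mathfrak Q$ and $\mathfrak q$ be the primes of $M$ and $K$ below it. Then $\mathbf N\mathfrak q\equiv q\pmod{p^2}$, so $v_p(\mathbf N\mathfrak Q-1)=2$. The power residue symbol identifies the $p$-part of $(\OO_M/\mathfrak Q)^\times$ with $\mu$, and the reduction of units with $f_0$. Hence the $p$-part of $(\OO_M/\mathfrak q)^\times$ is $Q$, the reduction of units is $f$, and $\Gal(M'/M)=Q/Q_0=W$.

By the Shafarevich--Weil theorem \cite[Ch.~XV]{AT}, the class of $\Gal(M'/K)$ in $H^2(\Gamma,W)$ is the image of the fundamental class. This image corresponds to $f_*\xi$, so $\Gal(M'/K)\simeq\mathcal G$. The inertia group above $\mathfrak Q$ is $\langle\tau\rangle$. The decomposition group is generated by $\tau$ and an element $\varphi c^j\tau^i=\varphi^{1+pj}\tau^i$, so it is $\langle\tau,\varphi\rangle$.
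\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
Let $L$ be the subfield of $M'$ fixed by $\mathcal B$, so that $\Gal(L/K)=P$. There is a unique prime $w$ of $L$ above $\mathfrak q$, and no other prime ramifies. Put $S=\{w\}$ and $A=A_L$.

\medskip
\noindent\emph{Step 1. The class group.}
The conjugates of $\langle\tau\rangle$ meet $\mathcal B$ trivially, so $M'/L$ is unramified. Thus $A$ maps onto $\mathcal B$, and the image of $w$ generates $\langle\tau,\varphi\rangle\cap\mathcal B=\langle c\rangle$.

We claim that the induced map $A_S\to\mathcal B/\langle c\rangle$ is bijective. Let $L'$ be the fixed field of $c$. If the claim fails, there is an unramified extension $L''/L'$ of degree $p$, Galois over $K$, in which the primes above $w$ split. The group $\Gal(L''/M)$ is a central extension of the cyclic group $W/\langle c\rangle$, so it is abelian. Hence $L''\subseteq M'$. This is impossible, because the primes above $w$ are inert in $M'/L'$.

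Therefore $\rk(A)=2$, and $A_S\simeq\Z/p^2\Z$, with $\tau$ acting trivially and $\varphi$ acting by $q^{-1}$.

\medskip
\noindent\emph{Step 2. We have $\HH^0(C,E_L)=0$ for $C=\langle\tau^p\rangle\subset P$.}
Consider the exact sequence
\[
0\to H^1(C,E_L)\to\Z_p\otimes(J_L^C/\mathcal P_{L^C})\to A^C.
\]
Exactly one prime ramifies in $L/L^C$. So the middle group has order $p|A_{L^C}|$, and $|A^C|=|A_{L^C}|$. The image of the last map contains $s_CA$ and the class of $w$. By Step 1, these generate a subgroup of index $p$ in $A$. Also $A^C\neq A$, because $\tau^pb\tau^{-p}=bc^p$. Hence the last map is onto, and $|H^1(C,E_L)|=p$. The Herbrand quotient of $E_L$ is $1/p$, so $\HH^0(C,E_L)=0$.

\medskip
\noindent\emph{Step 3. The units.}
By Step 1, $A_S$ is the cokernel of
\[
\Lambda^2\to\Lambda,\qquad(a,a')\mapsto a(\tau-1)+a'(\varphi-q^{-1}).
\]
Let $X$ be the kernel of this map. By \eqref{eq-Tate} and Schanuel's lemma, we have $E_S\oplus\Lambda^i\simeq X\oplus\Lambda^j$ for some $i$ and $j$. Since $\varphi(\tau-1)=(\tau^q-1)\varphi$, the module $X$ contains
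\[
\rho=\big(\varphi-q^{-1}(1+\tau+\dots+\tau^{q-1}),\ 1-\tau^q\big).
\]
The equation $a\rho=0$ is equivalent to $a\tau=a=a\varphi$, both over $\Z_p$ and over $\F_p$. Thus $\Lambda\rho$ is a saturated copy of $\A_P$. As $X$ affords the regular representation, $X/\Lambda\rho\simeq\Z_p$.

The valuation at $w$, suitably rescaled, is a surjection $\nu:E_S\to\Z_p$ with kernel $E_L$. Extend it by zero on $\Lambda^i$. By Step 2, $\nu$ is injective on
\[
\HH^0(C,E_S)=\HH^0(C,X)\simeq\HH^{-2}(C,A_S)\neq0.
\]
So $\nu|_X$ is not divisible by $p$, and is therefore onto. It kills $\Lambda\rho$, whose coinvariants are finite, so its kernel is $\Lambda\rho$. We conclude that $E_L\oplus\Lambda^i\simeq\A_P\oplus\Lambda^j$. By Lemma \ref{basic} (iii), the extension $L/K$ satisfies \eqref{M}.
\end{proof}

\begin{rema}
The extension just constructed is tamely ramified. Hence the bounds of Theorem \ref{thmA} fail for tame extensions of a general base field if the hypothesis $A_K=0$ is dropped.
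\end{rema}

\begin{thebibliography}{99}

\bibitem{AT} E. Artin and J. Tate, \emph{Class Field Theory}, AMS Chelsea, 2009.

\bibitem{Bar} A. Bartel, On Brauer--Kuroda type relations of $S$-class numbers in dihedral extensions, \emph{J. Reine Angew. Math.} 668 (2012), 211--244.

\bibitem{BL} Z. Bouazzaoui and D. Lim, On the Galois structure of units in totally real $p$-rational number fields, arXiv:2311.13525.

\bibitem{Bur} D. Burns, On the Galois structure of units in number fields, \emph{Proc. London Math. Soc.} (3) 66 (1993), 71--91.

\bibitem{BLM} D. Burns, D. Lim and C. Maire, On the existence of Minkowski units, arXiv:2401.00181.

\bibitem{HMR} F. Hajir, C. Maire and R. Ramakrishna, On Ozaki's theorem realizing prescribed $p$-groups as $p$-class tower groups, \emph{Algebra Number Theory} 18 (2024), 771--786.

\bibitem{KO} T. Kataoka and M. Ozaki, Construction of a $p$-extension of number fields whose unit group has prescribed Galois module structure, arXiv:2603.17395.

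\bibitem{LL} W. Lee and D. Lim, Local Minkowski units in non-abelian extensions with cyclic Sylow $p$-subgroups, arXiv:2608.13312.

\bibitem{Mov} A. Movahhedi, Sur les $p$-extensions des corps $p$-rationnels, \emph{Math. Nachr.} 149 (1990), 163--176.

\bibitem{RW} J. Ritter and A. Weiss, A Tate sequence for global units, \emph{Compositio Math.} 102 (1996), 147--178.

\end{thebibliography}

\end{document}
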